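\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[sf,bf,small,raggedright,compact]{titlesec}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{gapeth}{Gap Exponential Time Hypothesis (Gap-ETH)}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tcsp}{\textsc{Tiling} CSP}
\newcommand{\lecsp}{$\le$-CSP}

\title{Shifting is Optimal under Gap-ETH:\\ A Direct Proof via Translated Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C\'aceres, Kisfaludi-Bak and Odak [ESA'26] showed that, under Gap-ETH, the gap
versions of $d$-dimensional \tcsp{} and \lecsp{} require time
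$N^{\Omega(1/\eps^{d-1})}$. This is the basis of their tight lower bounds for
geometric approximation schemes. Their proof combines the cube wiring theorem
with a chain of gadget reductions. We give a short proof that uses no outside
result. The formula is distributed greedily over $k^{d-1}$ addresses, and each
address is represented in the grid by a translate of one cycle with $2d$ sides.
A single construction covers both problems and all $d\ge2$, and it shows that
the lower bound holds even on full grids.
\end{abstract}

\section{Introduction}

Many packing and covering problems in $\mathbb{R}^d$ can be approximated within
a factor $1\pm\eps$ in time $n^{O(1/\eps^{d-1})}$ by the shifting technique of
Hochbaum and Maass~\cite{HM85}; see for example~\cite{Chan03}.
Marx~\cite{Marx07} gave conditional lower bounds for such schemes in the plane.
C\'aceres, Kisfaludi-Bak and Odak~\cite{CKO26} recently obtained Gap-ETH-tight
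bounds in every fixed dimension, for independent set, dominating set and other
problems on unit balls. All of these bounds come from one theorem about the
following two problems, which go back to Marx and Sidiropoulos~\cite{MS14}.

\subparagraph*{Constraint Satisfaction Problems.}
In an instance $I=(V,D,\cC)$ of $d$-dimensional \tcsp{}, the variables form a
set $V\subseteq[K]^d$ of grid vertices and the domain is $D=[\Lambda]^d$, for
some positive integers $K$ and $\Lambda$. The set $\cC$ places the following
constraints on an assignment $f\colon V\to D$:
\begin{itemize}
\item for each $v\in V$, a \emph{unary} constraint $f(v)\in C_v$, where
      $C_v\subseteq D$ is given in the input;
\item for each $u,v\in V$ with $v=u+\vec e_i$, the \emph{binary} constraint
      $f(u)_i=f(v)_i$.
\end{itemize}
In \lecsp{} the binary constraint reads $f(u)_i\le f(v)_i$ instead. A
\emph{solution} satisfies all constraints. The input size $N$ is polynomial in
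$|\cC|$ and $|D|$.

\medskip
The hardness proof in~\cite{CKO26} has several stages. It first passes to
formulas with three occurrences per variable. It draws such a formula in a grid
using a strong form of the Cube Wiring Theorem of De Berg et al.~\cite{dB20},
or a separate drawing when $d=2$, and coarsens the drawing to a general grid
CSP. It then checks that two gadget reductions from~\cite{MS14} preserve the
gap: one leading to projection constraints, and one leading from there to
(in)equalities.

\begin{question}
Can one reduce from 3-SAT to the gap versions of \tcsp{} and \lecsp{} directly,
without disjoint wiring and without intermediate CSPs?
\end{question}

\subsection{Our contribution}

We give such a reduction, and with it a self-contained proof of the following.

\begin{thm}[Main theorem]\label{thm:main}
Assume Gap-ETH and fix $d\ge2$. There are constants $\gamma,\eps_0>0$ such that
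the following holds for every $\eps\in(0,\eps_0]$ and for each of
$d$-dimensional \tcsp{} and \lecsp{}. No algorithm with running time
$O(N^{\gamma/\eps^{d-1}})$ tells apart
\begin{enumerate}
\item[(i)] instances that have a solution, and
\item[(ii)] instances in which each assignment violates at least $\eps|\cC|$
            constraints.
\end{enumerate}
This remains true when $V$ is required to be a full grid $[K]^d$.
\end{thm}

An algorithm that receives $\eps$ as input works in particular for $\eps_0$, so
Theorem~\ref{thm:main} contains the main theorem
of~\cite[Theorem~1]{CKO26}. The restriction to full grids is an
addition.\footnote{This does not conflict with the faster algorithm sketched in
the introduction of~\cite{CKO26}. That algorithm treats a variant in which a
whole slab of cells shares a coordinate. In \tcsp{}, a coordinate is shared only
along a line.} We do not repeat the problem-specific reductions by
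which~\cite{CKO26} derives its geometric applications.

The proof has two ingredients. First, we distribute a formula with $m$ clauses
over the \emph{addresses} $[k]^{d-1}$. Each address stores $O(m/k^{d-1})$ truth
values, and consistency has to be checked only between addresses that differ in
one coordinate. Second, we give every address a cycle in the grid $[4k]^d$, so
that two cycles meet whenever their addresses need a check. No two sides of
these cycles lie on a common line, so each side can carry the data of its
address in the coordinate that belongs to its direction. The binary constraints
make the data nondecreasing around a cycle, and hence constant. A violated
constraint damages at most $d$ cycles, which is why the gap survives.

\subsection{Further related work}

The closest earlier argument is the lower bound for exact algorithms
in~\cite[Section~2.1]{MS14}. It uses a theorem of Alon and Marx~\cite{AM11} to
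embed a sparse instance in the Hamming graph on $[k]^{d-1}$, and then represents
each vertex of that graph by a tree made of $d$ grid lines. This route was set
aside in~\cite{CKO26} because of the difficulty of tracking the gap along it. We
return to it with two changes. Lemma~\ref{lem:wiring} is an elementary variant
of the Alon--Marx embedding that bounds the number of paths through each
address, which is what the gap requires. Lemma~\ref{lem:cycles} replaces the
trees by cycles, and this removes the need for any later gadget reduction.

Several smaller ideas are also borrowed. Routing to a random destination one
coordinate at a time is familiar from Valiant and Brebner~\cite{VB81}. Cyclic
chains of inequalities force equality in the constant-size gadgets
of~\cite{Marx07,MS14}. Storing many wires in one CSP value, and charging violated
constraints to these wires, is as in~\cite{CKO26}. Branching on frequent
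variables is folklore.

Finally, the recent preprint~\cite{SH26} declares ETH dead in its title and
moves known lower bounds to a weaker hypothesis, SH. As Gap-ETH implies ETH, a
refutation of ETH would make every theorem that assumes Gap-ETH vacuous. We have
neither checked nor used such a refutation. Our reduction
(Theorem~\ref{thm:reduction}) is unconditional, and Corollary~\ref{cor:sh}
records what it gives under SH.

\section{Preliminaries}

Let $[n]=\{1,\dots,n\}$, and let $\vec e_i$ be the $i$-th unit vector. The
dimension $d\ge2$ is fixed throughout. A \emph{line} always means an
axis-parallel line through integer points, so every grid vertex lies on exactly
$d$ lines. We use Gap-ETH in the same form as~\cite{CKO26}.

\begin{gapeth}[\cite{Dinur16,MR17}]
For some $\delta,\gamma_0>0$, time $2^{\gamma_0m}$ does not suffice to tell
satisfiable 3-CNF formulas with $m$ clauses from those in which each truth
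assignment violates at least $\delta m$ clauses.
\end{gapeth}

\section{From Bounded-Occurrence SAT to \tcsp{} and
\texorpdfstring{$\le$}{<=}-CSP}\label{sec:reduction}

In this section $k$, $\Delta$ and $m\ge k^{d-1}$ are positive integers. The
formula $\phi$ has at most $m$ clauses, each with one to three literals, and
each of its variables occurs in at least one and at most $\Delta$ clauses. We
put
\[
 A=[k]^{d-1},\qquad \mu=\lceil m/k^{d-1}\rceil,\qquad \kappa=4d^2\Delta\mu,
\]
and call the elements of $A$ \emph{addresses}.

\subsection*{Wiring the formula}

Give each clause $c$ an address $p(c)$, using no address more than $\mu$ times.
Each variable $x$ will get an address $z(x)$. For each clause $c$ and each
variable $x$ in $c$, the \emph{wire} from $c$ to $x$ is the sequence of $d$
addresses
\[
 w_i=\bigl(z(x)_1,\dots,z(x)_i,\;p(c)_{i+1},\dots,p(c)_{d-1}\bigr),
 \qquad i=0,\dots,d-1.
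\]
We call $w_i$ the $i$-th \emph{stop} of the wire. Thus $w_0=p(c)$ and
$w_{d-1}=z(x)$, and consecutive stops differ in at most one coordinate.

\begin{lem}\label{lem:wiring}
In time $\poly(m)$ one can choose the addresses $z(x)$ so that each address is a
stop of at most $\kappa$ wires.
\end{lem}

\begin{proof}
We place the variables one at a time. The \emph{$i$-load} of an address is the
number of wires placed so far that have it as their $i$-th stop. It suffices to
keep every $i$-load at most $4d\Delta\mu$.

Suppose that the next variable $x$ receives a uniformly random address. Fix $i$
and a clause $c$ containing $x$. The $i$-th stop of the wire from $c$ to $x$ is
uniform in the set $B$ of the $k^i$ addresses that agree with $p(c)$ beyond
coordinate $i$. Any wire whose $i$-th stop is in $B$ also starts in $B$, and at
most $3\mu k^i$ wires start in $B$. Hence the current $i$-load of this stop is at
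most $3\mu$ in expectation.

There are at most $d\Delta$ pairs $(i,c)$, so for some choice of $z(x)$ the
corresponding loads sum to at most $3d\Delta\mu$. We find such a choice by trying
all addresses. Each load that now grows was at most $3d\Delta\mu$, and it grows
by at most $\Delta\le d\Delta\mu$.
\end{proof}

\subsection*{Embedding the addresses in the grid}

Let $L=2k$. Let $P$ be the directed cycle that starts at the origin and takes $L$
unit steps in each of the directions
\[
 \vec e_1,\ \dots,\ \vec e_d,\ -\vec e_1,\ \dots,\ -\vec e_d,
\]
in this order. (It is known as a Petrie polygon of the cube.) Its \emph{sides} of
direction $\vec e_i$ and $-\vec e_i$ consist, respectively, of the points
\begin{equation}\label{eq:sides}
 (L,\dots,L,r,0,\dots,0)\qquad\text{and}\qquad(0,\dots,0,r,L,\dots,L),
 \qquad 0\le r\le L,
\end{equation}
with $r$ in position $i$. For an address $a$, define
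\[
 \tau(a)=\sum_{i=1}^{d-1}a_i(\vec e_i+\vec e_{i+1})\in[L]^d
 \qquad\text{and}\qquad P_a=P+\tau(a).
\]
Each $P_a$ is a cycle in the grid $[4k]^d$; see Figure~\ref{fig:cycles}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.5]
 \draw[gray!30] (1,1) grid (9,9);
 \foreach \a/\col in {1/blue,2/red,3/black}{
   \draw[very thick,\col] (\a,\a) rectangle (\a+6,\a+6);
   \draw[very thick,\col,->] (\a,\a) -- (\a+2.5,\a);
   \node[\col] at (\a-0.5,\a-0.45) {\small $P_{\a}$};
 }
 \foreach \x/\y in {7/2,7/3,8/3}{\fill (\x,\y) circle (0.2);}
\end{tikzpicture}
\caption{The cycles for $d=2$ and $k=3$. The dots are the common vertices found
in the proof of Lemma~\ref{lem:cycles}(b).}
\label{fig:cycles}
\end{figure}

\begin{lem}\label{lem:cycles}
The cycles $P_a$, $a\in A$, have the following properties.
\begin{enumerate}
\item[(a)] Their $2d|A|$ sides lie on pairwise distinct lines. In particular, a
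 grid edge lies on at most one cycle and a grid vertex on at most $d$ cycles.
\item[(b)] If $a$ and $b$ differ in exactly one coordinate, then $P_a$ and $P_b$
 share a vertex.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We recover a side of $P_a$ from its line, say parallel to $\vec e_i$. For
$j\ne i$, the $j$-th coordinate of the line is $\tau(a)_j$ or $\tau(a)_j+L$.
Since $1\le\tau(a)_j\le L$, the line determines both $\tau(a)_j$ and which case
occurs. By~\eqref{eq:sides}, the case tells us whether the side has direction
$\vec e_i$ or $-\vec e_i$. The identity $\sum_j(-1)^j\tau(a)_j=0$ gives the
missing coordinate $\tau(a)_i$. Finally $\tau$ is injective, so $a$ is
determined.

(b) Say $b=a+h\vec e_i$ with $0<h<k$ and $i\le d-1$. The cycle $P$ turns from
direction $\vec e_i$ to direction $\vec e_{i+1}$ at
$q=L(\vec e_1+\dots+\vec e_i)$, so it contains $q-h\vec e_i$ and
$q+h\vec e_{i+1}$. As $\tau(b)=\tau(a)+h(\vec e_i+\vec e_{i+1})$, the vertex
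\[
 \tau(a)+q+h\vec e_{i+1}=\tau(b)+q-h\vec e_i
\]
lies on both $P_a$ and $P_b$.
\end{proof}

\subsection*{Constructing the instance}

A \tcsp{} instance and a \lecsp{} instance are specified by the same data, namely
$V$, $D$ and the sets $C_v$. We use the same data for both.

\begin{thm}\label{thm:reduction}
Let $V=[4k]^d$ and $D=[\Lambda]^d$, where $\Lambda=2^\kappa$. From $\phi$ one can
compute in time $\poly(m,|D|)$ sets $C_v\subseteq D$, $v\in V$, such that the
following holds for both \tcsp{} and \lecsp{}.
\begin{enumerate}
\item[(i)] If $\phi$ is satisfiable, then the instance has a solution.
\item[(ii)] If some assignment violates at most $t$ constraints, then some truth
 assignment violates at most $d\kappa t$ clauses of $\phi$.
\end{enumerate}
\end{thm}

\begin{proof}
Equality implies inequality, so it is enough to prove (i) for \tcsp{} and (ii)
for \lecsp{}.

\subparagraph{Construction.}
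Apply Lemma~\ref{lem:wiring}. Let $X_a$ be the set of variables that have a wire
with a stop at $a$. Then $|X_a|\le\kappa$, and $X_a$ contains the variables of
every clause $c$ with $p(c)=a$. A \emph{label} of $a$ is a truth assignment to
$X_a$ that satisfies all these clauses. Fix an injection $\iota_a$ from the
labels of $a$ to $[\Lambda]$. The \emph{code} of a label $\lambda$ on a side of
$P_a$ is
\[
 \iota_a(\lambda)\ \text{ if the side has direction }\vec e_i,
 \qquad
 \Lambda+1-\iota_a(\lambda)\ \text{ if it has direction }-\vec e_i.
\]
We put $y\in D$ into $C_v$ if and only if one can choose a label $\lambda_a$ for
each address $a$ with $v\in P_a$ so that
\begin{enumerate}
\item[(U1)] any two of the chosen labels agree on their common variables, and
\item[(U2)] whenever $v$ lies on a side of $P_a$ parallel to $\vec e_i$, the
 entry $y_i$ is the code of $\lambda_a$ on that side.
\end{enumerate}
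In particular, $C_v=D$ if $v$ lies on no cycle. By Lemma~\ref{lem:cycles}(a)
there are at most $\Lambda^d=|D|$ choices of labels at each vertex, so brute
force computes all sets $C_v$ in the stated time.

\subparagraph{Satisfiable Formulas.}
Let $\alpha$ satisfy $\phi$, and let $\lambda_a$ be its restriction to $X_a$,
which is a label of $a$. We write a number on every line. A line that contains a
side of some $P_a$ gets the code of $\lambda_a$ on that side, and any other line
gets $1$. This is well defined by Lemma~\ref{lem:cycles}(a). Let $f(v)_i$ be the
number on the line through $v$ parallel to $\vec e_i$. All equality constraints
hold, and the labels $\lambda_a$ witness $f(v)\in C_v$ for every $v$. This
proves~(i).

\subparagraph{Error Analysis.}
Let $f$ violate at most $t$ constraints of the \lecsp{} instance. Call an address
$a$ \emph{bad} if $f$ violates the constraint of a vertex or of an edge of $P_a$,
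and \emph{good} otherwise. By Lemma~\ref{lem:cycles}(a), at most $dt$ addresses
are bad. At each vertex $v$ with $f(v)\in C_v$, fix labels $\lambda_a^v$ that
satisfy (U1) and (U2) for $y=f(v)$.

Let $a$ be good, and let $u\to v$ be a step of $P_a$. If $v=u+\vec e_i$, then
$f(u)_i\le f(v)_i$. If $v=u-\vec e_i$, then $f(u)_i\ge f(v)_i$, and the codes on
this side are in reversed order. In both cases (U2) gives
\[
 \iota_a(\lambda_a^u)\le\iota_a(\lambda_a^v).
\]
Since $P_a$ is closed, all these inequalities are equalities. Hence $\lambda_a^v$
is the same label $\lambda_a$ at every vertex $v$ of $P_a$. If two good addresses
differ in one coordinate, then their cycles meet by Lemma~\ref{lem:cycles}(b), so
their labels agree on common variables by (U1).

Set $\alpha(x)=\lambda_{z(x)}(x)$ if $z(x)$ is good, and choose $\alpha(x)$
arbitrarily otherwise. Consider a clause $c$ whose wires have only good stops,
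and a variable $x$ in $c$. The labels at consecutive stops of the wire from $c$
to $x$ give $x$ the same value, so $\lambda_{p(c)}(x)=\alpha(x)$. As
$\lambda_{p(c)}$ satisfies $c$, so does $\alpha$. Therefore every clause violated
by $\alpha$ has a wire with a bad stop, and by Lemma~\ref{lem:wiring} there are
at most $\kappa\cdot dt$ such wires. This proves~(ii).
\end{proof}

\section{Hardness of Approximation}

It remains to bound the occurrences and to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta,\gamma_0$ be the constants of Gap-ETH, and let $\psi$ be a 3-CNF
formula with $m$ clauses. The first two steps work for all positive integers
$\Delta$ and $k$ with $k^{d-1}\le m$.

\subparagraph{Construction.}
At most $3m/\Delta$ variables occur in more than $\Delta$ clauses. We try all
assignments to these variables, skipping those that make every literal of some
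clause false. In each remaining branch we delete the satisfied clauses and the
false literals. This leaves a formula $\phi$ as in Section~\ref{sec:reduction},
to which we apply Theorem~\ref{thm:reduction}. If $\psi$ is satisfiable, then
some branch yields an instance with a solution.

\subparagraph{Error Analysis.}
Suppose that each truth assignment violates at least $\delta m$ clauses of
$\psi$. Then the same is true of every $\phi$. We have
$\kappa\le8d^2\Delta m/k^{d-1}$ and $|\cC|\le(d+1)(4k)^d$. So in every branch,
the number of constraints violated by any assignment is at least
\begin{equation}\label{eq:gap}
 \frac{\delta m}{d\kappa}\ \ge\ \frac{\delta k^{d-1}}{8d^3\Delta}
 \ \ge\ \frac{\eta}{k}\,|\cC|,
 \qquad\text{where}\quad \eta=\frac{\delta}{8d^3(d+1)4^d\Delta}.
\end{equation}

\subparagraph{Running Time.}
Take $\Delta=\lceil6/\gamma_0\rceil$, so that there are at most
$2^{\gamma_0m/2}$ branches. For a fixed $\eps\le\eta$, take
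$k=\lfloor\eta/\eps\rfloor$. Then $\eta/k\ge\eps$ and $k\ge\eta/(2\eps)$, whence
\[
 \log_2|D|=d\kappa\le 8d^3\Delta(2/\eta)^{d-1}\cdot\eps^{d-1}m.
\]
Thus there is a constant $\beta>0$, independent of $\eps$, such that for all
sufficiently large $m$ both the size $N$ of each instance and the time to build
it are at most $2^{\beta\eps^{d-1}m}$. Put
\[
 \gamma=\gamma_0/(4\beta)\qquad\text{and}\qquad
 \eps_0=\min\{\eta,\gamma^{1/(d-1)}\}.
\]
Suppose that for some $\eps\le\eps_0$ one of the two problems had an algorithm
with running time $O(N^{\gamma/\eps^{d-1}})$. Run it in every branch, stopping at
its time bound, and accept $\psi$ if some run accepts. By the first two steps,
this solves the promise problem of Gap-ETH. Building an instance and running the
algorithm on it take time $O(2^{\beta\gamma m})=O(2^{\gamma_0m/4})$ together. The
total time is $O(2^{3\gamma_0m/4})$, contradicting Gap-ETH.
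\end{proof}

The proof of the main theorem is now complete. We end with a consequence of the
same reduction under SH~\cite{SH26}, in the form stated in~\cite{KNO26}: for no
$\theta\in(0,1)$ can satisfiability of CNF formulas of size $s$ be decided in
time $2^{O(s^{1-\theta})}$. Following the approach of Marx~\cite{Marx07} for ETH,
we create the gap with Dinur's PCP theorem~\cite{Dinur07}. For some constant
$\delta>0$, that theorem maps a CNF formula of size $s$, in polynomial time, to a
3-CNF formula with $m\le s\log^{O(1)}s$ clauses. Satisfiable formulas remain
satisfiable, and for unsatisfiable ones each truth assignment violates at least
$\delta m$ clauses of the output.

\begin{cor}\label{cor:sh}
Assume SH, and fix $d\ge2$ and $\sigma\in(0,1)$. For neither \tcsp{} nor \lecsp{}
is there an algorithm that, given $\eps$ and an instance, tells apart the two
cases of Theorem~\ref{thm:main} in time $N^{O(1/\eps^{d-1-\sigma})}$.
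\end{cor}

\begin{proof}
Let $\theta=\sigma/d^2$. Apply the first two steps of the preceding proof to the
output of Dinur's reduction, with $\Delta=\lceil m^\theta\rceil$ and
$k=\lfloor m^{1/(d-1)}\rfloor$, and set $\eps=\eta/k$ as in~\eqref{eq:gap}. There
are at most $2^{3m^{1-\theta}}$ branches. Each instance has size and construction
time $2^{O(m^\theta)}$, and $1/\eps=O(m^{\theta+1/(d-1)})$. Since
\[
 \theta+\Bigl(\theta+\frac1{d-1}\Bigr)(d-1-\sigma)
 \ \le\ 1+d\theta-\frac{\sigma}{d-1}\ \le\ 1-\theta,
\]
the assumed algorithm would decide the original formula in time
$2^{O(m^{1-\theta})}\le2^{O(s^{1-\theta/2})}$.
\end{proof}

\end{document}
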